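\documentclass{amsart}

\usepackage{amssymb,amsmath,a4wide}

\newenvironment{claim}[1]
    {\par\addvspace{\medskipamount}\noindent\emph{#1.}\em\ \ignorespaces}
    {\normalfont\par\addvspace{\medskipamount}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Teich}{\operatorname{Teich}}
\newcommand{\wind}{\operatorname{wd}}
\DeclareMathOperator*{\avg}{avg}

\title{Rigidity and classification of imprimitive complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

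\begin{abstract}
We prove a rigidity theorem for the complex braid groups $B(e,e,r)$ with $e,r\ge 3$ and $(e,r)\ne(3,3)$. Every injective homomorphism between finite index subgroups of the central quotient is the conjugation by a mapping class of a pointed orbifold. This determines the abstract commensurator of the central quotient and the automorphism group of $B(e,e,r)$. We show that for $e,r\ge3$ the group $B(e,e,r)$ is commensurable with no other irreducible complex braid group, and we determine which irreducible complex braid groups are commensurable with an Artin braid group. As a consequence, we classify all irreducible complex braid groups up to isomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Complex braid groups and their classification}

Let $W\subset \mathrm{GL}(V)$ be a finite irreducible complex reflection group of rank $r$, and let $V^{\mathrm{reg}}$ be the complement of its reflecting hyperplanes. Its braid group is $B(W)=\pi_1(V^{\mathrm{reg}}/W)$~\cite{BMR98}. If $r\ge3$, then $W$ is the symmetric group $\mathfrak S_{r+1}$, an imprimitive group $G(de,e,r)$, or one of the exceptional groups $G_{23},\ldots,G_{37}$. We ask how much of $W$ and of its geometry can be recovered from the abstract group $B(W)$, or from a subgroup of finite index.

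For real reflection groups, Paris~\cite{Par04} solved the isomorphism problem; see~\cite{GHP26,HNRSV26} for recent work by means of finite quotients. Cumplido and Paris~\cite{CuP22} found which of these braid groups are commensurable with the Artin braid group $B_{r+1}$, and Soroko~\cite{Sor21} separated further pairs. Automorphisms and injections in the classical real types are studied in~\cite{CC05,BM07,CaP25}. For complex reflection groups, Callegaro and Marin~\cite{CM14} obtained partial results on the isomorphism problem by computing homology.

The imprimitive braid groups are of two kinds. When $d\ge2$, the group $B(de,e,r)$ has finite index in $B_{r+1}$. Corran, Lee and Lee~\cite{CLL15} used this to transfer theorems on surface homeomorphisms to $B(de,e,r)$. They also studied the diagram automorphisms of the imprimitive braid groups. It is then natural to ask whether any other complex braid group, and especially $B(e,e,r)$, is virtually an Artin braid group, and whether $B(e,e,r)$ has symmetries other than the visible ones. These are the subjects of this paper.

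\subsection{Outline and main results}

In \S\ref{sec:prelim} we realize the central quotient of $B(e,e,r)$ as a finite index subgroup of a group $M^\pm_{e,r}$. This is the extended mapping class group of a plane with $r$ cone points of order $e$ and a base point. In \S\ref{sec:twists} we recognize its Dehn twists algebraically. In \S\ref{sec:rigid} we prove the following two theorems.

\begin{theorem}\label{thm:rigid}
Let $e,r\ge3$ be integers with $(e,r)\neq(3,3)$, and let $H$ be a finite index subgroup of $M^\pm_{e,r}$. Every injective homomorphism $H\to M^\pm_{e,r}$ is the conjugation by a unique element of $M^\pm_{e,r}$. In particular, $H$ is co-Hopfian and its abstract commensurator is $M^\pm_{e,r}$.
\end{theorem}

\begin{theorem}\label{thm:aut}
For the same $e$ and $r$, the automorphism group of $B(e,e,r)$ is isomorphic to $M^\pm_{e,r}$. The outer automorphism group is dihedral of order $2(e\wedge r)$. It is generated by the diagram automorphism and the mirror automorphism.
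\end{theorem}

In \S\ref{sec:class} we compare different reflection groups.

\begin{theorem}\label{thm:comm}
Let $W$ be an irreducible complex reflection group, and let $r\ge3$.
\begin{enumerate}
\item $B(W)$ is commensurable with $B_{r+1}$ if and only if $W$ has rank $r$ and is $\mathfrak S_{r+1}$, $G_{25}$, $G_{26}$, $G_{32}$, or $G(de,e,r)$ with $d\ge2$.
\item For $e\ge3$, $B(W)$ is commensurable with $B(e,e,r)$ if and only if $W=G(e,e,r)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:iso}
All isomorphisms between braid groups of distinct irreducible complex reflection groups of rank at least $3$ are accounted for by the following list:
\begin{gather*}
B(G_{25})\cong B_4,\qquad B(G_{32})\cong B_5,\qquad B(G_{26})\cong B(2,1,3),\\
B(de,e,r)\cong B(d'e',e',r)\quad\text{for $d,d'\ge2$ and $e\equiv\pm e' \bmod r$}.
\end{gather*}
\end{theorem}

The rank is an isomorphism invariant. In rank $2$ the braid groups are the dihedral Artin groups, $\Z\times F_2$ and two torus knot groups~\cite{Ban76}, and their central quotients tell them apart. Thus Theorem~\ref{thm:iso} settles the isomorphism problem for irreducible complex braid groups. The commensurability problem is settled within the infinite series. We do not treat the pairs in which each group is exceptional or of type $\mathbf D_r$, beyond Theorem~\ref{thm:comm}(1).

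The plan of recognizing twists by their centralizers is due to Ivanov~\cite{Iva97}. For $e=2$, the orbifold picture goes back to Allcock~\cite{All02} and to Crisp and Paris~\cite{CrP05}. We do not compute the automorphisms of a curve complex. Instead we use two numerical identities (Proposition~\ref{prop:balance}), which apply to the braid group of an arbitrary $W$. They are modelled on the commensurability invariants of graph manifolds~\cite{Neu97}. The last step of the proof of Theorem~\ref{thm:rigid} uses pseudo-Anosov axes and a smallest quotient orbifold, in the spirit of Farb and Mosher~\cite{FMo02}.

\smallskip
\emph{Notations.} \
We write $e\wedge r$ for the greatest common divisor. Two groups are \emph{commensurable} if they have isomorphic finite index subgroups. A \emph{curve} is an isotopy class of essential simple closed curves.

\section{Preliminary material}\label{sec:prelim}

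Throughout the paper, $r\ge3$.

\subsection{Central quotients}\label{ssec:central}

Let $W$ be irreducible of rank $r$, with degrees $d_1\le\cdots\le d_r$ and codegrees $d_1^*\ge\cdots\ge d_r^*=0$. Let $P(W)=\pi_1(V^{\mathrm{reg}})$, let $Z$ be the center of $B(W)$, and put $\Bb(W)=B(W)/Z$. We use the following results.

\begin{itemize}
\item[(B1)] $V^{\mathrm{reg}}$ is aspherical~\cite{Bes15}, and its Poincar\'e polynomial is $\prod_i(1+(d_i^*+1)t)$~\cite{OT92}.
\item[(B2)] $Z$ is infinite cyclic, generated by the path $t\mapsto \exp(2\pi it/|Z(W)|)v$. It contains the center of every finite index subgroup of $B(W)$~\cite{DMM11}.
\item[(B3)] The orders of the torsion elements of $\Bb(W)$ are the numbers $k/(k\wedge|Z(W)|)$, where $k$ is a regular number of $W$~\cite{Bes15,Gar23}.
\end{itemize}

By (B1), $B(W)$ has cohomological dimension $r$. So by (B2), commensurable braid groups have the same rank and commensurable central quotients. The image of $P(W)$ in $\Bb(W)$ is the torsion-free group $\pi_1(V^{\mathrm{reg}}/\mathbb C^*)$. Therefore the rational Euler characteristic of $\Bb(W)$ has absolute value
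\begin{equation}\label{eq:chiW}
\chi_W=|Z(W)|\,\frac{d_1^*\cdots d_{r-1}^*}{d_1\cdots d_r}.
\end{equation}

Since $Z$ injects into the abelianization of $B(W)$, a central commutator is trivial. It follows from (B2) that finite index subgroups of $\Bb(W)$ have trivial centralizers. In other words, $\Bb(W)$ embeds into its abstract commensurator.

\subsection{The groups $B(de,e,r)$ and $M_{e,r}$}\label{ssec:M}

Let $B_{r+1,1}\subset B_{r+1}$ be the group of braids whose first string is pure, and let $\wind\colon B_{r+1,1}\to\Z$ be the winding number around that string. The full twist $\Delta^2$ has winding number $r$. For $d\ge2$ we have
$$B(de,e,r)\cong\{\,g\in B_{r+1,1}\mid \wind(g)\equiv0\bmod e\,\}$$
by~\cite{BMR98,CLL15}. Put $z=\sigma_1^2$, $t_i=z^{-i}\sigma_2z^i$ for $i\in\Z$, and $s_j=\sigma_j$ for $3\le j\le r$. By~\cite{CLL15}, $B_{r+1,1}$ is the semidirect product of $\langle z\rangle$ with the group generated by the $t_i$ and the $s_j$. The latter is presented by the braid relations on the $s_j$ together with
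$$t_it_{i-1}=t_jt_{j-1},\qquad s_3t_is_3=t_is_3t_i,\qquad s_jt_i=t_is_j\quad(j\ge4).$$
Reading the indices of the $t_i$ modulo $e$ gives the Corran--Picantin presentation of $B(e,e,r)$~\cite{CP11}. Hence
\begin{equation}\label{eq:semi}
B_{r+1,1}/\langle\!\langle z^e\rangle\!\rangle\cong \Z/e\ltimes B(e,e,r).
\end{equation}
Conjugation by $z$ induces the \emph{diagram automorphism} $\tau\colon t_i\mapsto t_{i+1}$, $s_j\mapsto s_j$. Inverting every $\sigma_i$ induces the \emph{mirror automorphism} $\iota\colon t_i\mapsto t_{-i}^{-1}$, $s_j\mapsto s_j^{-1}$.

Let $\Sigma$ be a sphere with marked points $p,q_0,q_1,\ldots,q_r$. Then $M_{\infty,r}=B_{r+1,1}/\langle\Delta^2\rangle$ is the group of orientation preserving mapping classes of $\Sigma$ which fix $p$ and $q_0$. Here $p$ is the first string, $q_0$ is the point at infinity, and $z$ pushes $p$ around $q_1$. For $2\le e<\infty$, define
$$M_{e,r}=M_{\infty,r}/\langle\!\langle z^e\rangle\!\rangle.$$
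Allowing orientation reversing classes, we obtain $M^\pm_{e,r}$ for $2\le e\le\infty$. We omit the subscripts when no confusion can arise.

Let $\OO$ be the orbifold obtained from $\Sigma$ by forgetting $p$, making $q_0$ a cusp, and making $q_1,\ldots,q_r$ cone points of order $e$ (cusps if $e=\infty$). It is hyperbolic, say $\OO=\HH/\Gamma$. Let $\Mod(\OO)$ be its group of orientation preserving mapping classes fixing $q_0$. The Birman exact sequence gives
\begin{equation}\label{eq:birman}
1\longrightarrow\Gamma\longrightarrow M\longrightarrow\Mod(\OO)\longrightarrow1.
\end{equation}
We write $\bar g$ for the image of $g\in M$. Multiplying Euler characteristics, we find
\begin{equation}\label{eq:chiM}
|\chi(M_{e,r})|=\frac{r-1-r/e}{r(r-1)}.
\end{equation}

Fix a lift $\tilde p\in\HH$ of $p$. By lifting homeomorphisms so that they fix $\tilde p$, we identify $M^\pm$ with the group of lifts of homeomorphisms of $\OO$ fixing $q_0$, up to equivariant isotopy. This group acts faithfully on the circle $\partial\HH$. For $e<\infty$, it is the group of all automorphisms of $\Gamma$ which preserve the set of parabolic elements~\cite{MH75}.

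A homeomorphism of $\partial\HH$ which commutes with a lattice fixes all attracting fixed points, so it is trivial. Hence finite index subgroups of $M^\pm$ have trivial centralizers. Together with~\eqref{eq:semi}, this yields
\begin{equation}\label{eq:index}
\Bb(e,e,r)=\ker\bigl(\wind\colon M_{e,r}\to\Z/(e\wedge r)\bigr).
\end{equation}

\subsection{Results on surfaces}

We freely use the basic theory of mapping class groups~\cite{FM12}, and in particular the following facts.

\begin{itemize}
\item[(S1)] Abelian subgroups of $\Mod(\OO)$ have rank at most $r-2$~\cite{BLM83}.
\item[(S2)] Suppose that $f\in\Mod(\OO)$ has infinite order and preserves the conjugacy class of a hyperbolic element $\gamma\in\Gamma$. Then the canonical reduction system of $f$ is nonempty, and the closed geodesic of $\gamma$ does not cross it.
\item[(S3)] Let $F$ be a torsion-free Fuchsian lattice with cusps. Let $\psi$ be an injective homomorphism from $F$ to a Fuchsian lattice which takes parabolic elements to parabolic elements. Then $\psi(F)$ has finite index, and $\psi$ is induced by a homeomorphism $\HH/F\to\HH/\psi(F)$. This is a theorem of Nielsen; see~\cite[Theorem 13.1]{Hem76}.
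\item[(S4)] The abstract commensurator of $M_{\infty,r}$ is the extended mapping class group $\Mod^\pm(\Sigma)$, in which all $r+2$ marked points may be permuted~\cite{Kor99}.
\end{itemize}

By (S1) and~\eqref{eq:birman}, abelian subgroups of $M$ have rank at most $r-1$. Moreover, a subgroup isomorphic to $\Z^{r-1}$ meets $\Gamma$ in an infinite cyclic group.

\section{Twists in $M_{e,r}$}\label{sec:twists}

In this section $3\le e\le\infty$. Thus every curve of $\OO$ is represented by a simple closed geodesic which misses the cone points.

\subsection{Twists and pieces}

A curve of $\Sigma$ is \emph{singular} if it surrounds exactly $p$ and one cone point, and \emph{admissible} otherwise. The Dehn twist along a singular curve has order $e$ in $M$. By a \emph{twist} we mean the image in $M$ of the positive Dehn twist along an admissible curve.

Twists are of two kinds. If the curve surrounds exactly $p$ and a cusp, the twist is a primitive parabolic element of $\Gamma$, and we call it \emph{parabolic}. Otherwise the curve determines a curve $c$ of $\OO$, the \emph{base} of the twist. Let $\mathcal T_c$ be the tree dual to the lifts of $c$; its vertices are regions of $\HH$. The twists with base $c$ are indexed by the vertices $v$ of $\mathcal T_c$: the twist $T_{c,v}$ is the lift of the Dehn twist along $c$ which is the identity on $v$, away from a collar.

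An element of infinite order in $\Gamma$ fixes at most one edge of $\mathcal T_c$, hence at most two vertices. Conjugation by $g\in M^\pm$ takes twists to twists if $g\in M$, and to inverses of twists otherwise.

\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item For $n\ne0$, the centralizer of $T_{c,v}^n$ in $\Gamma$ is the stabilizer $\Gamma_v$.
\item If $T^m={T'}^{n}$ for twists $T,T'$ and $m\ne0$, then $T=T'$ and $m=n$. Hence an element of $M^\pm$ which commutes with $T^m$ lies in $M$ and commutes with $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\Gamma_v$ commutes with $T_{c,v}$. On a region $w$ adjacent to $v$, the element $T^n_{c,v}$ acts as a nontrivial element of $\Gamma_v\cap\Gamma_w$. So it fixes only $v$ and its neighbours. If $\gamma\in\Gamma$ commutes with $T_{c,v}^n$, then $\gamma v$ is one of these vertices. Since $c$ separates $\OO$, the distance from $v$ to $\gamma v$ is even. Thus $\gamma v=v$.

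(2) This is clear for parabolic twists. For the others, the image in $\Mod(\OO)$ determines the base and the exponent, and (1) determines the vertex.
\end{proof}

A pants decomposition of $\Sigma$ has $r-1$ curves. We call it \emph{admissible} if all of them are admissible. Then the pair of pants containing $p$ is bounded either by the curve of a parabolic twist or by two curves with the same base. Every admissible curve belongs to an admissible pants decomposition.

\begin{lemma}\label{lem:pants}
A set of $r-1$ twists generates a group $\Z^{r-1}$ if and only if it is the set of twists along an admissible pants decomposition.
\end{lemma}

\begin{proof}
The `if' part follows from~\eqref{eq:birman}. Conversely, suppose that the twists generate $\Z^{r-1}$. The image in $\Mod(\OO)$ has rank $r-2$, so their bases form a pants decomposition of $\OO$. Hence either exactly one twist $\gamma$ is parabolic, or exactly two twists $T_{c,v}$ and $T_{c,w}$ share a base. In the second case put $\gamma=T_{c,v}T_{c,w}^{-1}$. In both cases $\gamma\in\Gamma$ has infinite order. By Lemma~\ref{lem:twist}(1), it fixes the vertex of each nonparabolic twist in the set.

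In the first case, a small horoball at the fixed point of $\gamma$ lies in all these regions. In the second case, $v$ and $w$ are adjacent along the axis of $\gamma$, and this axis lies in all the other regions. Apply an isotopy which puts $\tilde p$ in the horoball or on the axis. Then add a horocycle, or replace $c$ by two parallel copies on either side of $p$. This gives the required decomposition.
\end{proof}

Remove one curve from an admissible pants decomposition, and let $D$ be the set of twists along the other $r-2$ curves. One of the complementary components of these curves is a four-holed sphere $Y$, whose holes are curves or marked points. We call $Y$, together with $D$, a \emph{piece}. Let $\partial Y\subset D$ be the set of twists along the boundary curves of $Y$. Let $E_Y\subset M$ be generated by $D$ and the Dehn twists along all curves in $Y$. The lantern relation reads
\begin{equation}\label{eq:lantern}
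x_1x_2x_3=\prod_{b\in\partial Y}b,
\end{equation}
where the $x_i$ are Dehn twists along three curves in $Y$. Let $k(Y)\in\{0,1,2\}$ be the number of singular curves among these three. It is the number of cone points among the holes if $p$ is a hole, and it is $0$ otherwise. Put
$$a(Y)=1-k(Y)/e.$$

\begin{lemma}\label{lem:piece}
\begin{enumerate}
\item $E_Y/\langle D\rangle$ is the triangle group with standard generators $x_1,x_2,x_3$, with $k(Y)$ cone points of order $e$ and $3-k(Y)$ cusps. Its Euler characteristic is $-a(Y)$.
\item $E_Y$ has finite index in the centralizer $C$ of $D$ in $M$.
\item The twists which generate $\Z^{r-1}$ together with $D$ are the twists along admissible curves in $Y$, that is, the $E_Y$-conjugates of those $x_i$ which have infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $p$ is not a hole of $Y$. Then $Y$ gives an essential four-holed sphere in $\OO$, which proves (1). The set $D$ contains a parabolic twist or two twists with the same base. So $\langle D\rangle$ contains the element $\gamma$ of the previous proof, and $C\cap\Gamma$ is a cyclic group containing $\gamma$. The image of $C$ in $\Mod(\OO)$ fixes the bases of $D$, so it contains the image of $E_Y$ with finite index. This proves (2). A twist as in (3) has its base in $Y$. Its vertex is the one fixed by $\gamma$, which is the one containing $\tilde p$. This proves (3).

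Suppose now that $p$ is a hole. Then the bases of $D$ form a pants decomposition of $\OO$, and $Y$ gives one of its pairs of pants. By Lemma~\ref{lem:twist}(1), $C\cap\Gamma$ is the orbifold fundamental group $\Gamma_Y$ of this pair of pants. Modulo $\langle D\rangle$, the $x_i$ push $p$ around its three holes. As $\Gamma_Y$ has trivial center, $E_Y=\langle D\rangle\times\Gamma_Y$. The image of $C$ in $\Mod(\OO)$ is virtually generated by that of $D$. This proves (1) and (2). For a twist as in (3), the element $\gamma$ of the previous proof lies in $\Gamma_Y$ and generates the group of a cusp or of a boundary geodesic. So the twist is along a curve in $Y$ which surrounds $p$ and that hole.
\end{proof}

\subsection{Recognition of twists}

\begin{lemma}\label{lem:central}
Let $g\ne1$ belong to a subgroup $A\cong\Z^{r-1}$ of $M$. Then some twist commutes with a finite index subgroup of the centralizer $C(g)$.
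\end{lemma}

\begin{proof}
After replacing $g$ by a power, we may assume that $\bar g$ is trivial or has infinite order. The group $K=C(g)\cap\Gamma$ is infinite, and it is normal in $C(g)$. If $K$ has no hyperbolic element, it is a cyclic parabolic group. Then $C(g)$ fixes its fixed point and commutes with the corresponding parabolic twist.

Suppose that $K$ has a hyperbolic element. There is an element $f\in M$ which centralizes $K$ and for which $\bar f$ has infinite order. Indeed, if $\bar g\ne1$ we take $f=g$. If $\bar g=1$, then $K$ is a cyclic group containing $g$, and we take any $f\in A$ with $\bar f$ of infinite order.

Let $\mathcal D$ be the set of curves of $\OO$ which are crossed by the geodesic of no hyperbolic element of $K$. It is nonempty by (S2). It does not fill $\OO$, since every closed geodesic crosses some member of a filling family. The boundary curves of the subsurface filled by $\mathcal D$ therefore form a finite nonempty $C(g)$-invariant subset of $\mathcal D$. Let $c$ be one of them.

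Every element of $K$ fixes a vertex of $\mathcal T_c$. By Serre's lemma, so does every finitely generated subgroup of $K$. A hyperbolic element fixes at most two vertices, so $K$ has one or two fixed vertices. Let $v$ be one of them. A finite index subgroup of $C(g)$ fixes both $c$ and $v$, and hence commutes with $T_{c,v}$.
\end{proof}

In the rest of this section, $\Pi$ is an arbitrary group, $H\subset\Pi$ has finite index, and $\phi\colon H\to M$ is an injective homomorphism.

\begin{definition}
A \emph{frame} in $\Pi$ is a basis $z_1,\ldots,z_{r-1}$ of a free abelian subgroup with the following property. For each $i$ there is an element $y_i\in\Pi$ which commutes with all $z_j$, $j\ne i$, and such that $y_i^m$ and $z_i^n$ do not commute for any $m,n\ne0$.
\end{definition}

The twists along an admissible pants decomposition form a frame in $M$. For $y_i$ one can take an element which is hyperbolic in the triangle group of Lemma~\ref{lem:piece}.

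\begin{proposition}\label{prop:recog}
If $x\in\Pi$ belongs to a frame, there are a unique twist $\phi_*(x)$ and a unique nonzero rational number $\lambda(x)$ such that
$$\phi(x^n)=\phi_*(x)^{\lambda(x)n}$$
for all sufficiently divisible $n$. The map $\phi_*$ takes each frame to the set of twists along an admissible pants decomposition.
\end{proposition}

\begin{proof}
Let $x=z_1$. Passing to powers, we may assume that all $z_j$ and $y_j$ lie in $H$. Apply Lemma~\ref{lem:central} to $\phi(z_1)$. We obtain a twist $T$ which commutes with a power of each $\phi(z_j)$, and with a power of $\phi(y_j)$ for each $j\ne1$. Abelian subgroups of $M$ have rank at most $r-1$, so
$$T^m=\phi(z_1^{n_1}\cdots z_{r-1}^{n_{r-1}})$$
for some $m\ne0$. For $j\ne1$, a power of $y_j$ then commutes with $z_j^{n_j}$, so $n_j=0$. This proves existence. The other statements follow from Lemmas~\ref{lem:twist}(2) and~\ref{lem:pants}.
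\end{proof}

For $h\in H$ we have $\lambda(hxh^{-1})=\lambda(x)$ and $\phi_*(hxh^{-1})=\phi(h)\phi_*(x)\phi(h)^{-1}$.

\subsection{Two identities for the multipliers}

\begin{definition}
A \emph{block} in $\Pi$ is a subgroup $E$ generated by a set $D$ of $r-2$ elements central in $E$ and by elements $x_1,\ldots,x_k$, subject to the following conditions.
\begin{enumerate}
\item $E/\langle D\rangle$ is the fundamental group of a hyperbolic orbifold of genus zero with at least one cusp, and the $x_i$ are its standard generators. We denote its Euler characteristic by $-a(E)$.
\item If $x_i$ corresponds to a cone point, it has finite order in $E$. If it corresponds to a cusp, then $D\cup\{x_i\}$ is a frame, and we call $x_i$ a \emph{cusp generator}.
\item $x_1\cdots x_k=\prod_{b\in\partial E}b$ for a subset $\partial E\subset D$.
\end{enumerate}
\end{definition}

By~\eqref{eq:lantern} and Lemma~\ref{lem:piece}, each $E_Y$ is a block in $M$, with $\partial E_Y=\partial Y$ and $a(E_Y)=a(Y)$.

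\begin{proposition}\label{prop:balance}
Let $E$ be a block in $\Pi$. There is a piece $Y'$, with set of twists $\phi_*(D)$, for which the following hold.
\begin{enumerate}
\item $\phi_*$ maps the $E$-conjugates of the cusp generators onto the twists along admissible curves in $Y'$.
\item $\phi_*(\partial E)=\partial Y'$, and $|\lambda(b)|=a(E)/a(Y')$ for all $b\in\partial E$.
\item Let $\omega$ be a conjugation invariant function on the twists of $M$, and put $\mu(x)=|\lambda(x)|\,\omega(\phi_*x)$. Then
$$\frac1{a(E)}\sum_{x}\ \avg_{u\in E}\ \mu(uxu^{-1})=\frac1{a(Y')}\sum_{x'}\omega(x').$$
Here $x$ and $x'$ run over the cusp generators of $E$ and $E_{Y'}$, and the average is taken over the finite set $(E\cap H)\backslash E$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:recog}, $D'=\phi_*(D)$ is the set of twists of a piece $Y'$. The group $\phi(E\cap H)$ centralizes $D'$. By Lemma~\ref{lem:piece}(2), we can choose a finite index subgroup $E_0\subset E\cap H$ such that $\phi(E_0)\subset E_{Y'}$ and the image $F$ of $E_0$ in $E/\langle D\rangle$ is torsion-free.

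Then $\phi$ induces a homomorphism $F\to E_{Y'}/\langle D'\rangle$. It is injective, because an element mapped into $\langle D'\rangle$ has a power in $\langle D\rangle$. By Lemma~\ref{lem:piece}(3), it takes parabolic elements to parabolic elements. By (S3), its image $F'$ has finite index, and it is induced by a homeomorphism of some degree $\varepsilon=\pm1$. This proves (1). The indices of $F$ and $F'$ are
$$n=|\chi(F)|/a(E),\qquad n'=|\chi(F)|/a(Y').$$

Represent the cusps of $F$ by elements $u_j^{w_j}$, where $u_j$ is an $E$-conjugate of a cusp generator and $w_j>0$ is the width. Then the cusps of $F'$ are represented by the twists $u_j'=\phi_*(u_j)$, with widths
$$w_j'=\varepsilon\lambda(u_j)w_j=|\lambda(u_j)|\,w_j.$$
The widths of the cusps of $F'$ over a given $x'$ add up to $n'$. Therefore
$$n\sum_x\avg_{u\in E}\mu(uxu^{-1})=\sum_jw_j\,\mu(u_j)=\sum_jw'_j\,\omega(u'_j)=n'\sum_{x'}\omega(x'),$$
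which is (3).

Let $f\colon E_0\langle D\rangle\to\Q$ be a homomorphism, and write $f(u_j)=f(u_j^{w_j})/w_j$. The transfer of $f$ is a homomorphism $E\to\Q$. It vanishes on elements of finite order and equals $nf$ on $D$. Evaluating it on $x_1\cdots x_k=\prod b$, we obtain
$$\sum_jw_jf(u_j)=n\sum_{b\in\partial E}f(b).$$
The analogous identity holds for every homomorphism $f'\colon\phi(E_0)\langle D'\rangle\to\Q$. Given $f'$, let $f$ be the unique extension of $f'\circ\phi$ from $E_0$ to $E_0\langle D\rangle$. Comparing the two identities gives
$$n'\sum_{b'\in\partial Y'}f'(b')=\varepsilon n\sum_{b\in\partial E}\lambda(b)f'(\phi_*b).$$
Since $F'$ is free, $\phi(E_0)\langle D'\rangle\cong F'\times\langle D'\rangle$. So $f'$ may take arbitrary values on $D'$, and (2) follows.
\end{proof}

\subsubsection{The case $r=3$}\label{sssec:three}

Let $r=3$ and $e<\infty$. Each admissible curve cuts off two marked points, and its other side is a piece $Y$. For the twist $T$ along this curve, put
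$$\omega(T)=a(Y),\qquad I(T)=\frac1{a(Y)}\sum_x\omega(x),$$
where $x$ runs over the cusp generators of $E_Y$. The values are as follows, with $i,j\ge1$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{points cut off}&\{p,q_0\}&\{q_i,q_j\}&\{q_0,q_i\}\\\hline
\omega&1&1-1/e&1-2/e\\
I&3-3/e&2&(e-1)/(e-2)
\end{array}$$
The three values of $I$ are distinct if $e\ge4$. They are all equal to $2$ if $e=3$.

\section{Rigidity of $B(e,e,r)$}\label{sec:rigid}

In this section $3\le e<\infty$ and $(e,r)\ne(3,3)$.

\subsection{Proof of Theorem~\ref{thm:rigid}}

Finite index subgroups of $M^\pm$ have trivial centralizers. This gives uniqueness, and it shows that we may replace $H$ by a finite index normal subgroup. So we assume that $H\subset M$ is torsion-free and that $\phi\colon H\to M$ is injective. Let $\theta\colon H\to\Mod(\OO)$ be the composition of $\phi$ with the projection.

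\begin{claim}{Claim 1}
Let $c$ be a curve of $\OO$ surrounding two cone points. Then all the twists $\phi_*(T_{c,v})$ are nonparabolic and have the same base $c'$.
\end{claim}

\begin{proof}[Proof of Claim 1]
Since $\mathcal T_c$ is connected, it is enough to consider two adjacent vertices. One of the two twists, say $b$, is along the boundary of a piece $Y$ whose other holes are $p$ and two cone points. The other, say $x$, is along an admissible curve in $Y$. Let $Y'$ be the piece given by Proposition~\ref{prop:balance}.

We show that $a(Y')=1-2/e$. If $r\ge4$, the curve of $b$ also bounds a piece $Y_1$ on its other side, and $a(Y_1)=1$. By Proposition~\ref{prop:balance}(2),
$$1\ge\frac{1-2/e}{a(Y')}=|\lambda(b)|=\frac1{a(Y_1')}\ge1,$$
so $a(Y')=1-2/e$. If $r=3$, take $\omega$ as in \S\ref{sssec:three}. Proposition~\ref{prop:balance}(2) says that $\mu(T)=\omega(T)$ for every twist $T$. Proposition~\ref{prop:balance}(3) then says that $I(b)=I(\phi_*b)$. Since $e\ge4$, we again get $a(Y')=1-2/e$.

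Thus the holes of $Y'$ are $p$, two cone points, and the curve of $\phi_*(b)$. Every admissible curve in $Y'$ surrounds the two cone points. Hence $\phi_*(x)$ and $\phi_*(b)$ have the same base.
\end{proof}

\begin{claim}{Claim 2}
No curve of $\OO$ has a finite orbit under $\theta(H)$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Suppose that $s$ has a finite orbit. Then $s$ crosses the base of no twist $\phi_*(T)$. Say that an admissible pants decomposition is \emph{attained} if its twists are the images of the twists along an admissible pants decomposition. By Proposition~\ref{prop:balance}(1), this property persists when one curve is replaced by another admissible curve.

In an attained decomposition, $s$ is the base of one or two curves. Suppose that it is the base of two. The pair of pants of $\OO$ adjacent to $s$ on the side of $q_0$ has another hole which is a curve or the cusp. Replace the copy of $s$ on that side by a curve surrounding $p$ and this hole. We obtain an attained decomposition in which $s$ is the base of just one curve.

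The piece obtained by removing this curve does not have $p$ as a hole. So the curve can be replaced by one whose base crosses $s$, which is a contradiction.
\end{proof}

\begin{claim}{Claim 3}
There is a homeomorphism $h$ of $\partial\HH$ such that $\phi(g)=hgh^{-1}$ for all $g\in H$, and such that $\Gamma$ and $h^{-1}\Gamma h$ have a common finite index subgroup.
\end{claim}

\begin{proof}[Proof of Claim 3]
The group $\Gamma\cap H$ permutes the twists $T_{c,v}$, so $\theta(\Gamma\cap H)$ fixes $c'$ by Claim~1. Being normal in $\theta(H)$, it fixes every curve in the $\theta(H)$-orbit of $c'$. This orbit fills $\OO$ by Claim~2. Therefore $\theta(\Gamma\cap H)$ is finite.

Thus $\Gamma_0=\Gamma\cap\ker\theta$ has finite index in $\Gamma$ and is normal in $H$, and $\phi(\Gamma_0)\subset\Gamma$. A twist which has a power in $\Gamma$ is parabolic, so $\phi$ takes parabolic elements of $\Gamma_0$ to parabolic elements. By (S3), $\phi(\Gamma_0)$ has finite index in $\Gamma$, and $\phi|_{\Gamma_0}$ is the conjugation by a homeomorphism $h$ of $\partial\HH$. For $g\in H$, the homeomorphism $\phi(g)^{-1}hgh^{-1}$ commutes with $\phi(\Gamma_0)$, so it is trivial.
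\end{proof}

The following claim shows that $h\in M^\pm$, and completes the proof.

\begin{claim}{Claim 4}
The group $\Gamma_1=h^{-1}\Gamma h$ is equal to $\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim 4]
A point of the Teichm\"uller space $\Teich(\Gamma_0)$ is represented by a homeomorphism of the circle which conjugates $\Gamma_0$ into $\mathrm{PSL}_2(\mathbb R)$. For a group $\Lambda\supset\Gamma_0$ of homeomorphisms, let $\Teich(\Lambda)$ be the closed set of those points which conjugate all of $\Lambda$ into $\mathrm{PSL}_2(\mathbb R)$. For $\Gamma$ and $\Gamma_1$, these sets are the Teichm\"uller spaces of the corresponding orbifolds.

Let $g\in H$ be such that $\bar g$ is pseudo-Anosov. Then $g$ induces a pseudo-Anosov class of $\HH/\Gamma_0$, whose unique axis lies in $\Teich(\Gamma)$. Since $g$ normalizes $\Gamma_1$, this class is also the lift of a mapping class of the orbifold of $\Gamma_1$. The latter must be pseudo-Anosov, so the axis also lies in $\Teich(\Gamma_1)$. Every pseudo-Anosov class of $\OO$ has a power of the form $\bar g$, and the union of the pseudo-Anosov axes is dense in $\Teich(\Gamma)$. Hence
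$$\Teich(\Lambda)=\Teich(\Gamma)\qquad\text{for }\Lambda=\langle\Gamma,\Gamma_1\rangle.$$

Choose a point of $\Teich(\Gamma)$ at which $\Gamma$ is not arithmetic. By Margulis' theorem~\cite{Mar91}, its commensurator in $\mathrm{PSL}_2(\mathbb R)$ is discrete. So $n=[\Lambda:\Gamma]$ is finite. The orbifold $\HH/\Lambda$ is covered by $\OO$, so it has genus zero and one cusp. Its Teichm\"uller space has the same dimension as that of $\OO$, so it has $r$ cone points.

The covering is thus a polynomial of degree $n$. The preimage of the $r$ cone points has at least $rn-(n-1)$ points. Each of them is one of the $r$ cone points of $\OO$ or one of at most $n-1$ critical points. Therefore $(r-2)(n-1)\le0$, and $n=1$. Hence $\Gamma_1\subset\Gamma$. These groups have the same nonzero Euler characteristic, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:aut}}

By~\eqref{eq:index}, $\Bb(e,e,r)$ is normal in $M^\pm$. The quotient is dihedral of order $2(e\wedge r)$, and it is generated by $z$ and the mirror reflection. By Theorem~\ref{thm:rigid}, the automorphism group of $\Bb(e,e,r)$ is $M^\pm$. The natural map $\operatorname{Aut}(B(e,e,r))\to M^\pm$ is onto, because these two generators are induced by $\tau$ and $\iota$.

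The abelianization of $B(e,e,r)$ is the homomorphism $\ell$ onto $\Z$ which sends all $t_i$ and $s_j$ to $1$. The center is generated by $\zeta=\Delta^{2e/(e\wedge r)}$, and $\ell(\zeta)=er(r-1)/(e\wedge r)\ge6$. An automorphism in the kernel has the form $g\mapsto g\zeta^{k\ell(g)}$. It sends $\zeta$ to $\zeta^{1+k\ell(\zeta)}$, which must be $\zeta^{\pm1}$. So $k=0$. \qed

\begin{remark}
The case $(e,r)=(3,3)$ has to be excluded. The Hessian group normalizes $G(3,3,3)$. Unlike $M^\pm_{3,3}$, it does not preserve the partition of the nine hyperplanes into the three pencils $x_i^3=x_j^3$.
\end{remark}

\section{Commensurability and isomorphism}\label{sec:class}

\subsection{Blocks in an arbitrary complex braid group}

Let $W$ be irreducible of rank $r$. A \emph{flat} is an intersection of reflecting hyperplanes. Let $X$ be a flat, and let $W_X$ be its pointwise stabilizer. Suppose that the base point lies in a small ball around a generic point of $X$. The regular part of this ball defines a \emph{parabolic subgroup} $P_X\cong P(W_X)$ of $P(W)$~\cite{BMR98}. The full twist $z_X$ of $P_X$ is central in $P_X$. Its homology class is the sum of the meridians of the hyperplanes containing $X$.

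\begin{lemma}\label{lem:block}
Let $L$ be a flat of codimension $2$ which lies in $k\ge3$ hyperplanes. Let $m_1,\ldots,m_k$ be meridians which generate $P_L$ and satisfy $m_1\cdots m_k=z_L$. Then the $m_j$ are the cusp generators of a block $E$ in $\Bb(W)$, with $\partial E=\{z_L\}$ and $a(E)=k-2$.
\end{lemma}

\begin{proof}
Choose a complete flag of flats $V=L_0\supset L_1\supset\cdots\supset L_r=0$ such that $L_2=L$ and each $W_{L_i}$ is irreducible on $L_i^\perp$. This is possible: for $2\le i<r$, some root lies neither in $L_i$ nor in $L_i^\perp$, because $W$ is irreducible. The flat $L_1$ may be any hyperplane containing $L$.

Take the base point $\sum_i\epsilon^{r-i}v_i$, where $0\ne v_i\in L_{i-1}\cap L_i^\perp$ and $\epsilon$ is small. Then $P_{L_1}\subset\cdots\subset P_{L_r}$, so the elements $z_i=z_{L_i}$ commute. They are independent in homology. Hence $z_1,\ldots,z_{r-1}$ generate $\Z^{r-1}$ in $\Bb(W)$. We show that they form a frame.

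Fix $1\le i<r$. There are at least three flats strictly between $L_{i-1}$ and $L_{i+1}$. Suppose instead that there are only two, $L_i$ and $X$. Then every root of $W_{L_{i+1}}$ lies in $L_i^\perp\cup X^\perp$. Let $R_1$ and $R_2$ be the sets of roots in $L_i^\perp\setminus X^\perp$ and in $X^\perp\setminus L_i^\perp$. If $\alpha\in R_1$ were not orthogonal to $\beta\in R_2$, reflecting $\beta$ in $\alpha$ would give a root outside $L_i^\perp\cup X^\perp$. So $R_1\perp R_2$. The remaining reflections of $W_{L_{i+1}}$ permute $R_1$. Thus the span of $R_1$ is a proper nonzero invariant subspace of $L_{i+1}^\perp$, which is impossible.

We can therefore choose an intermediate flat $X\ne L_i$ such that $X$ and $L_i$ meet the plane $L_{i-1}\cap L_{i+1}^\perp$ in lines which are not orthogonal. Move the component of the base point in this plane, avoiding the intermediate flats, until the base point is adapted to the flag with $X$ in place of $L_i$. This yields an element $y_i=z_X$ of $P_{L_{i+1}}$ which centralizes $P_{L_{i-1}}$. It commutes with $z_j$ for $j\ne i$.

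For a reflecting hyperplane $J=\ker\alpha_J$, let $\pi_J$ be the orthogonal projection onto $J^\perp$. For a flat $X$, put $\pi_X=\sum_{J\supset X}\pi_J$. This operator has kernel $X$. It commutes with $W_X$, and hence with $\pi_J$ for all $J\supset X$. So the connection $d-t\sum_J\pi_J\,d\log\alpha_J$ is flat for all $t$. Its monodromy sends $z_X^n$ to $1+2\pi\sqrt{-1}\,nt\,\pi_X+O(t^2)$.

If nonzero powers of $y_i$ and $z_i$ commuted, then $\pi_X$ and $\pi_{L_i}$ would commute, and $\pi_{L_i}$ would preserve $X$. By Schur's lemma, $\pi_{L_i}$ is a nonzero multiple of the orthogonal projection onto $L_i^\perp$. This contradicts the choice of $X$. So $z_1,\ldots,z_{r-1}$ form a frame.

Put $D=\{z_2,\ldots,z_{r-1}\}$ and $E=\langle P_L,D\rangle$. By varying $L_1$ and conjugating in $P_L$, we see that each $D\cup\{m_j\}$ is a frame. The group $P_L/\langle z_L\rangle$ is the fundamental group of a sphere with $k$ punctures. It has trivial center, so it is equal to $E/\langle D\rangle$.
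\end{proof}

\begin{lemma}\label{lem:onek}
Suppose that $W$ is transitive on its hyperplanes. Suppose also that a finite index subgroup of $\Bb(W)$ embeds into $M_{\infty,r}$, or that $r=3$ and it embeds into $M_{3,3}$. Then the number $k$ in Lemma~\ref{lem:block} does not depend on $L$.
\end{lemma}

\begin{proof}
For $M_{\infty,r}$ take $\omega=1$, and for $M_{3,3}$ take $\omega$ as in \S\ref{sssec:three}. The right side of Proposition~\ref{prop:balance}(3) is then a constant $I$, equal to $3$ or $2$ respectively. Apply this identity to all conjugates of the block of $L$, and average over $H\backslash\Bb(W)$. All meridians are conjugate in $\Bb(W)$, so we obtain
\begin{equation}\label{eq:k}
\frac{k}{k-2}\,\bar\mu=I,
\end{equation}
where $\bar\mu$ is the average of $\mu$ over this conjugacy class. This determines $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comm}}

By \S\ref{ssec:central}, we may assume that $W$ has rank $r$. For the degrees, the codegrees and the parabolic subgroups of the exceptional groups, we refer to the tables in~\cite{OT92}.

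\subsubsection{Proof of the first statement}

The listed braid groups have finite index in $B_{r+1}$, because $B(G_{25})\cong B_4$, $B(G_{26})\cong B(2,1,3)$ and $B(G_{32})\cong B_5$~\cite{BMR98}. Conversely, suppose that $\Bb(W)$ is commensurable with $M_{\infty,r}$. If $W$ is real, then it has type $\mathbf A_r$ or $\mathbf B_r$ by~\cite{CuP22}. It remains to exclude $G(e,e,r)$ for $e\ge3$, and $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$.

Each of these groups is transitive on its hyperplanes and has a flat with $k=3$. The group $G(e,e,r)$ also has a flat with $k=e$. The groups $G_{24}$, $G_{27}$ and $G_{29}$ have one with $k=4$, and $G_{31}$ has one with $k=6$. By Lemma~\ref{lem:onek}, only $G(3,3,r)$, $G_{33}$ and $G_{34}$ are left. Each of them has a parabolic subgroup $G(3,3,3)$.

By (S4), the commensuration extends to a homomorphism $\Bb(W)\to\Mod^\pm(\Sigma)$. Hence $|\lambda|$ is constant on meridians, and it equals $1$ by~\eqref{eq:k}.

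Let $s,t$ be standard generators of a parabolic subgroup of type $\mathbf A_2$. By Proposition~\ref{prop:balance}(2), the associated piece $Y'$ has a single boundary curve, so it is a disc with three marked points. The curve of $\phi_*(s^2)$ lies in $Y'$ and surrounds a pair $[s]$ of marked points. The element $s$ preserves this curve, the disc $Y'$ and the orientation. So it acts on $Y'$ by an element of $\Bb(\mathfrak S_3)\cong\mathrm{PSL}_2(\Z)$. Since $|\lambda(s^2)|=1$, this element is a half twist or its inverse. The same holds for $t$, with a different curve.

The relation $sts=tst$ forces $st$ to have order $3$ in $\mathrm{PSL}_2(\Z)$. Its trace is $\pm(2\pm\delta^2)$, where $\delta$ is the determinant of the two slopes. Thus $\delta=\pm1$, and the pairs $[s]$ and $[t]$ have exactly one point in common.

Now consider the generators $t_0,t_1,t_2,s_3$ of the parabolic subgroup $B(3,3,3)$. Any two of them are standard generators of a parabolic subgroup of type $\mathbf A_2$, and $t_0,t_1,t_2$ lie in the same one. So $[t_0]$, $[t_1]$, $[t_2]$ are the three pairs in a set of three points, and $[s_3]$ meets each of them in one point. But each point lies in an even number of these three pairs, so $\sum_i|[s_3]\cap[t_i]|$ is even. This is a contradiction. \qed

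\subsubsection{Proof of the second statement}

Suppose that $\Bb(W)$ is commensurable with $M_{e,r}$. By the first statement, $W$ is $G(e',e',r)$ for some $e'\ge2$, or one of the groups in Table~\ref{tab}.

Assume first that $(e,r)\ne(3,3)$. If $W=G(e',e',r)$, then $M^\pm_{e',r}$ embeds into its abstract commensurator, which is $M^\pm_{e,r}$ by Theorem~\ref{thm:rigid}. By~\eqref{eq:chiM}, the index is
$$\frac{r-1-r/e'}{r-1-r/e}.$$
This number is less than $2$, because $2r/e<r-1$. So it equals $1$, and $e'=e$.

If $W$ is in Table~\ref{tab}, then $\Bb(W)$ embeds into $M^\pm_{e,r}$ in the same way. By Lemma~\ref{lem:block} and Proposition~\ref{prop:recog}, a power of each braid reflection is a power of a twist. So the image lies in $M_{e,r}$ by Lemma~\ref{lem:twist}(2). Its index is
\begin{equation}\label{eq:N}
N=\chi_W\,\frac{er(r-1)}{e(r-1)-r}.
\end{equation}

We next compare torsion. Let $g\in M_{e,r}$ have finite order. Then $\bar g$ is a rotation, whose order $n$ divides $r$ or $r-1$, and the order of $g^n\in\Gamma$ divides $e$. If $g^n\ne1$, then $\bar g$ fixes a cone point, and so $n$ divides $r-1$. Thus the order of $g$ divides $r$ or $e(r-1)$. A lift of a rotation of order $r-1$ about a cone point has order exactly $e(r-1)$.

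By (B3), the largest order of a torsion element in $\Bb(W)$ is $c_W=d_r/|Z(W)|$. It does not divide $r$ for any group in the table. A subgroup of index $N$ meets a cyclic group of order $e(r-1)$ in at least $e(r-1)/N$ elements. Consequently
\begin{equation}\label{eq:tors}
c_W\mid e(r-1)\qquad\text{and}\qquad e(r-1)-r\le r\,c_W\chi_W.
\end{equation}
Table~\ref{tab} lists all $e\ge3$ which satisfy~\eqref{eq:tors}. In no case is $N$ an integer.

\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|c|c}
W&r&c_W&\chi_W&e&N\\\hline
G_{23}=\mathbf H_3&3&5&8/15&5&16/7\\
G_{24}&3&7&10/21&\text{none}&\\
G_{27}&3&5&6/5&5,\ 10&36/7,\ 72/17\\
G_{28}=\mathbf F_4&4&6&5/12&4&5/2\\
G_{29}&4&5&4/5&5&48/11\\
G_{30}=\mathbf H_4&4&15&7/10&5,\ 10,\ 15&42/11,\ 42/13,\ 126/41\\
G_{31}&4&6&7/15&4&14/5\\
G_{33}&5&9&14/45&\text{none}&\\
G_{34}&6&7&6/7&7&180/29\\
G_{35}=\mathbf E_6&6&12&7/72&\text{none}&\\
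G_{36}=\mathbf E_7&7&9&16/63&3&32/11\\
G_{37}=\mathbf E_8&8&15&11/30&\text{none}&
\end{array}$$
\caption{The numbers in \eqref{eq:chiW}, \eqref{eq:N} and \eqref{eq:tors}}\label{tab}
\end{table}

Finally, let $(e,r)=(3,3)$. The groups $G(e',e',3)$ with $e'\ge4$ are excluded by what we have just proved, and $G(2,2,3)=\mathfrak S_4$ by the first statement. The groups $G_{23}$, $G_{24}$ and $G_{27}$ are transitive on their hyperplanes. Each has a flat with $k=3$ and a flat with $k\in\{4,5\}$. So they are excluded by Lemma~\ref{lem:onek}. \qed

\subsection{Proof of Theorem~\ref{thm:iso}}

Suppose that $B(W)\cong B(W')$. Then $W$ and $W'$ have the same rank $r$, and $\chi_W=\chi_{W'}$. By Theorem~\ref{thm:comm}(2), we may assume that neither group is $G(e,e,r)$ with $e\ge3$.

Suppose that the braid groups are not commensurable with $B_{r+1}$. Then each of $W$ and $W'$ has type $\mathbf D_r$ or appears in Table~\ref{tab}. For $\mathbf D_4,\ldots,\mathbf D_8$, the values of $\chi_W$ are $1/6$, $3/40$, $2/15$, $5/84$ and $3/28$. Thus in each rank the values of $\chi_W$ are distinct, and $W=W'$.

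By Theorem~\ref{thm:comm}(1), it remains to compare $B_{r+1}$ and the groups $B(de,e,r)$ with $d\ge2$. The first has abelianization $\Z$, and the others have abelianization $\Z^2$. The map $g\mapsto(g\langle\Delta^2\rangle,\wind(g)/e)$ identifies $B(de,e,r)$ with
$$\{\,(g,n)\in M_{\infty,r}\times\Z\mid\wind(g)\equiv en\bmod r\,\}.$$
Up to changing the sign of $n$, this group depends only on $\pm e\bmod r$.

Conversely, let $\psi\colon B(de,e,r)\to B(d'e',e',r)$ be an isomorphism. The central quotients have indices $e\wedge r$ and $e'\wedge r$ in $M_{\infty,r}$. By (S4), the induced isomorphism between them is the conjugation by an element $f\in\Mod^\pm(\Sigma)$. In particular, the two indices have a common value $m$.

Both central quotients are transitive on $q_1,\ldots,q_r$, so $f$ preserves $\{p,q_0\}$. Modulo $r$, a half twist exchanging two of $q_1,\ldots,q_r$ has winding number $0$. The twists around $\{p,q_i\}$ and $\{q_0,q_i\}$ have winding numbers $1$ and $-1$. Hence the integers $\alpha=\wind(\psi(z^e))$ and $\beta=\wind(\psi(t_0))$ satisfy
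$$\alpha\equiv\pm e,\qquad\beta\equiv0\pmod r.$$

The center of $B(de,e,r)$ is generated by
$$\Delta^{2e/m}=(z^e)^{r/m}(s_r\cdots s_3t_1t_0)^{e(r-1)/m};$$
see~\cite{CLL15}. All $t_i$ and $s_j$ are conjugate in $B(de,e,r)$, and $\psi$ sends $\Delta^{2e/m}$ to $\Delta^{\pm2e'/m}$. Taking winding numbers and dividing by $r/m$, we obtain
$$\alpha+e(r-1)\beta=\pm e'.$$
Therefore $e\equiv\pm e'\bmod r$. \qed

\bigskip\noindent
\textbf{Question.}\ \
Can the braid groups of two of $G_{24}$, $G_{27}$, $G_{29}$ and $G_{31}$ be commensurable? Can $B(e,e,r)$ and $B(e',e',r)$ be quasi-isometric for $e\ne e'$?

\end{document}
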